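\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin = 3 cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{On abelian $\ell$-towers of bouquets and companion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime number $\ell$. McGown and Valli\`eres proved that in an abelian $\ell$-tower over a bouquet, the $\ell$-adic valuation of the number of spanning trees obeys a formula of Iwasawa type, with invariants read off from a sum of $\ell$-adic Chebyshev series. We give a short proof of their theorem by linear algebra over $\Z_\ell$. Each step of the tower contributes the determinant of one integer matrix, and this matrix factors into three pieces whose determinants have evident valuations. The only result quoted in the proof is Kirchhoff's matrix-tree theorem.
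\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\ell$ be a prime. A list $a_1,\ldots,a_t$ of $\ell$-adic integers containing a unit determines an abelian $\ell$-tower over the bouquet with $t$ loops, in the sense of Valli\`eres \cite{V}. McGown and Valli\`eres \cite[Theorem 4.1]{MV2} showed that the number $\kappa_n$ of spanning trees of the $n$-th layer satisfies
$$\ord_\ell(\kappa_n)=\mu\ell^n+\lambda n+\nu$$
for large $n$, and they computed $\mu$ and $\lambda$ from an explicit power series $Q(T)$. The formula is now known over any connected base, by two methods. The first writes $\kappa_n$ as a product over characters and evaluates a power series in ramified extensions of $\Q_\ell$; see \cite{MV2,MV3,AMT}. The second rests on the structure theory of Iwasawa modules. It is due to Gonet \cite{G}, and Kataoka \cite[\S 8]{K1} gave a short version. Recent generalizations such as \cite{K2,M} draw on the same tools.

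Here we prove the theorem of \cite{MV2}, with its values of $\mu$ and $\lambda$ and an explicit range of $n$, from two matrix identities. Let $C$ be the companion matrix of the $\ell^n$-th cyclotomic polynomial and put $\Delta=2I-C-C^{-1}$, so that $\det\Delta=\pm\ell^2$. We show that
$$\ell\kappa_n=\kappa_{n-1}\det Q(\Delta)\qquad\text{and, for large $n$,}\qquad Q(\Delta)=\ell^\mu\Delta^{(\lambda+1)/2}U,$$
where $U$ is invertible over $\Z_\ell$. The theorem follows by taking determinants. The proof needs no $L$-functions, characters, field extensions, Weierstrass preparation or Iwasawa modules, and the construction of $Q$ needs no estimates on coefficients.

Several ideas are borrowed. Isolating one dominant term of $Q$ is the strategy of \cite{V,MV2}, and it goes back to Iwasawa (see \cite[Chapter 7]{W}). Lemma \ref{companion} is a matrix form of the classical fact that $\ell$ is totally ramified in $\Q(\zeta_{\ell^n})$, and our determinants are norms written in a basis. That the coefficients of the Chebyshev series are integer-valued polynomials, and that this gives their continuity, was noted in \cite[\S 3]{MV3}. Applying Kirchhoff's theorem directly to circulant graphs is also standard; see for instance \cite{BP}. Our contribution is to arrange the argument so that it runs entirely with matrices over $\Z_\ell$ and can be given in full in about two pages.

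In \S\ref{series} we construct the Chebyshev series and evaluate them at a matrix. In \S\ref{matrices} we prove three facts about $C$. The theorem is stated and proved in \S\ref{towers} (Theorem \ref{main}), and \S\ref{examples} contains examples that can be checked by hand.

\section{Shifted Chebyshev series of a matrix}\label{series}

Define $P_a(T)\in\Z[T]$ for integers $a\ge0$ by $P_0=0$, $P_1=T$ and
\begin{equation}\label{rec}
P_{a+1}-2P_a+P_{a-1}=T(2-P_a)\qquad(a\ge1).
\end{equation}
By induction,
\begin{equation}\label{cheb}
P_a(2-x-x^{-1})=2-x^a-x^{-a}.
\end{equation}
In particular $P_a(2-2\cos\theta)=2-2\cos a\theta$, so these are the shifted Chebyshev polynomials of \cite{MV2}, and $P_a(0)=0$. Write
\begin{equation}\label{def}
P_a(T)=\sum_{k\ge1}d_k(a)T^k.
\end{equation}

\begin{lemma}\label{poly}
Each $d_k(a)$ is a polynomial in $a$ with rational coefficients, and this polynomial maps $\Z_\ell$ into $\Z_\ell$.
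\end{lemma}
\begin{proof}
By (\ref{rec}), the second difference of the sequence $d_k$ is $2$ if $k=1$, and is $-d_{k-1}$ if $k\ge2$. A sequence with polynomial second difference is polynomial, so the first claim follows by induction on $k$. The second holds because $d_k$ is continuous and takes integer values on the dense subset $\Z_{\ge0}$ of $\Z_\ell$.
\end{proof}

Thus (\ref{def}) defines $P_a(T)\in\Z_\ell\llbracket T\rrbracket$ for every $a\in\Z_\ell$. Convergence in the $(\ell,T)$-adic topology means convergence of each coefficient. Hence $a\mapsto P_a$ is the unique continuous extension of the polynomial family, which is how $P_a$ is defined in \cite{MV2}.

Now let $C$ be a square integer matrix with $C^{\ell^n}=I$. Then $C^a$ makes sense for $a\in\Z_\ell$, the exponent being read modulo $\ell^n$. Put
\begin{equation}\label{delta}
D=C-I\qquad\text{and}\qquad\Delta=2I-C-C^{-1}=-C^{-1}D^2.
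\end{equation}
Since $D^{\ell^n}\equiv C^{\ell^n}-I=0\pmod\ell$, both $D$ and $\Delta$ are nilpotent modulo $\ell$. Their powers therefore tend to $0$ $\ell$-adically, and either matrix can be substituted into any series in $\Z_\ell\llbracket T\rrbracket$.

\begin{proposition}\label{eval}
For every $a\in\Z_\ell$, we have $P_a(\Delta)=2I-C^a-C^{-a}$.
\end{proposition}
\begin{proof}
The right side is locally constant in $a$. The left side is continuous in $a$, since $\sum_kd_k(a)\Delta^k$ converges uniformly on $\Z_\ell$ by Lemma \ref{poly}. By (\ref{cheb}), the two sides agree on the dense subset $\Z_{\ge0}$.
\end{proof}

\section{Companion matrices of cyclotomic polynomials}\label{matrices}

Fix $n\ge1$, and set
$$m=\ell^{n-1},\qquad\varphi=\ell^n-\ell^{n-1},\qquad\Phi(x)=\frac{x^{\ell m}-1}{x^m-1}=1+x^m+\cdots+x^{(\ell-1)m}.$$
For the rest of the paper $C$ is the $\varphi\times\varphi$ companion matrix of $\Phi$, that is, the matrix of multiplication by $x$ on $\Z[x]/(\Phi)$ in the basis $1,x,\ldots,x^{\varphi-1}$. Its characteristic polynomial is $\Phi$. We have $\Phi(C)=0$, so $C^{\ell^n}=I$, and we define $D$ and $\Delta$ by (\ref{delta}). Let $R$ be the ring of matrices over $\Z_\ell$ that commute with $C$. It contains every power series in $D$ or $\Delta$ with coefficients in $\Z_\ell$.

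\begin{lemma}\label{companion}
The following statements hold.
\begin{enumerate}
\item[(a)] $\det D=\pm\ell$ and $\det\Delta=\pm\ell^2$.
\item[(b)] If $e\in\Z_\ell^\times$ and $B\in R$, then $\det(eI+DB)\in\Z_\ell^\times$.
\item[(c)] $\ell I\in D^\varphi R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\det(I-C)=\Phi(1)=\ell$ and $\det C=\pm1$. Now use (\ref{delta}).

(b) As $B$ commutes with $D$, the matrix $DB$ is nilpotent modulo $\ell$. Hence $\det(eI+DB)\equiv e^\varphi\pmod\ell$.

(c) Modulo $\ell$ we have $\Phi(x)\equiv(x-1)^{\ell m}/(x-1)^m=(x-1)^\varphi$. Together with $\Phi(1)=\ell$, this gives
$$\Phi(x)=(x-1)^\varphi+\ell\bigl(1+(x-1)g(x)\bigr)$$
for some $g\in\Z[x]$. Substituting $C$ yields $D^\varphi=-\ell\,(I+Dg(C))$. By (b), the matrix $I+Dg(C)$ has an inverse over $\Z_\ell$, and this inverse commutes with $C$.
\end{proof}

\section{Spanning trees in towers of bouquets}\label{towers}

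Let $t\ge1$ and $a_1,\ldots,a_t\in\Z_\ell$. For $n\ge0$, let $X_n$ be the multigraph with vertex set $\Z/\ell^n\Z$ that has, for each vertex $v$ and each $j$, one edge joining $v$ to $v+a_j$. Then $X_0$ is the bouquet with $t$ loops, and
$$X_0\longleftarrow X_1\longleftarrow X_2\longleftarrow\cdots$$
is the tower of Cayley--Serre multigraphs denoted by $X(\Z/\ell^n\Z,S,i_n)$ in \cite{MV2}. Let $\kappa_n$ be the number of spanning trees of $X_n$, and put
$$Q(T)=\sum_{j=1}^tP_{a_j}(T)=\sum_{k\ge1}c_kT^k\in\Z_\ell\llbracket T\rrbracket.$$

Kirchhoff's theorem \cite[Theorem 5.6.8]{S} says that if $L$ is the Laplacian of a multigraph on $N$ vertices, then each principal minor of $L$ of order $N-1$ equals the number $\kappa$ of spanning trees. (Loops affect neither $L$ nor $\kappa$.) Since $\det L=0$, it follows that
\begin{equation}\label{kirchhoff}
\det(zI+L)\equiv N\kappa z\pmod{z^2}.
\end{equation}

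\begin{proposition}\label{step}
For $n\ge1$ and $\Delta$ as in \S\ref{matrices}, we have $\ell\kappa_n=\kappa_{n-1}\det Q(\Delta)$.
\end{proposition}
\begin{proof}
Identify the vertex $v$ of $X_n$ with $x^v\in A_n=\Z[x]/(x^{\ell^n}-1)$. The Laplacian $L_n$ of $X_n$ is then multiplication by $\sum_j(2-x^{a_j}-x^{-a_j})$ on $A_n$, and it induces $L_{n-1}$ on the quotient $A_{n-1}$. The kernel of $A_n\to A_{n-1}$ has basis $(x^m-1)x^i$, $0\le i<\varphi$, and in this basis $x$ acts by $C$. By Proposition \ref{eval}, $L_n$ acts on the kernel by $Q(\Delta)$. Hence
$$\det(zI+L_n)=\det(zI+L_{n-1})\,\det(zI+Q(\Delta)).$$
Comparing coefficients of $z$ by means of (\ref{kirchhoff}) gives $\ell^n\kappa_n=\ell^{n-1}\kappa_{n-1}\det Q(\Delta)$.
\end{proof}

\begin{theorem}[McGown--Valli\`eres]\label{main}
Suppose that some $a_j$ is a unit of $\Z_\ell$. Then $Q\ne0$. Let $\mu$ be the least valuation of a coefficient of $Q$, let $k$ be the least index with $\ord_\ell(c_k)=\mu$, and put $\lambda=2k-1$. Let $n_0\ge0$ be any integer with $(\ell-1)\ell^{n_0}\ge\lambda$. Then there is an integer $\nu$ such that
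$$\ord_\ell(\kappa_n)=\mu\ell^n+\lambda n+\nu\qquad\text{for all }n\ge n_0.$$
\end{theorem}
\begin{proof}
A unit generates $\Z/\ell^n\Z$, so every $X_n$ is connected and $\kappa_n\ne0$. Proposition \ref{step} then shows that $Q\ne0$. By the choice of $\mu$ and $k$, and since $Q(0)=0$, we can write
\begin{equation}\label{split}
Q(T)=\ell^\mu\bigl(eT^k+T^{k+1}F(T)+\ell\,TG(T)\bigr)
\end{equation}
with $e\in\Z_\ell^\times$ and $F,G\in\Z_\ell\llbracket T\rrbracket$.

Let $n>n_0$, so that $\varphi\ge2k-1$. By (\ref{delta}) and Lemma \ref{companion}(c),
$$\Delta^{k+1}\in D^{2k+2}R\qquad\text{and}\qquad\ell\Delta\in D^{\varphi+2}R.$$
Both matrices thus lie in $D^{2k+1}R=\Delta^kDR$. Substituting $\Delta$ into (\ref{split}), we obtain
$$Q(\Delta)=\ell^\mu\,\Delta^k\,(eI+DB)$$
for some $B\in R$. These matrices have size $\varphi$, so parts (a) and (b) of Lemma \ref{companion} give $\ord_\ell(\det Q(\Delta))=\mu\varphi+2k$. By Proposition \ref{step},
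$$\ord_\ell(\kappa_n)-\ord_\ell(\kappa_{n-1})=\mu(\ell^n-\ell^{n-1})+\lambda.$$
Therefore the integer $\ord_\ell(\kappa_n)-\mu\ell^n-\lambda n$ is the same for all $n\ge n_0$.
\end{proof}

This also covers the two supplements to the theorem given in \cite{MV2}. The condition on $n_0$ stated there amounts to $(\ell-1)\ell^{n_0-1}\ge\lambda+1$, which implies ours. Next, if $\lambda\le\ell-1$, we may take $n_0=0$, and $\kappa_0=1$ gives
\begin{equation}\label{exact}
\ord_\ell(\kappa_n)=\mu(\ell^n-1)+\lambda n\qquad\text{for all }n\ge0.
\end{equation}
Since $d_1(a)=a^2$ by (\ref{rec}), we get $(\mu,\lambda,\nu)=(0,1,0)$ whenever $a_1^2+\cdots+a_t^2$ is a unit.

The restriction to bouquets is not what makes the proof short. Consider a tower of connected multigraphs defined by voltages $a_j\in\Z_\ell$ on a base with $r$ vertices, as in \cite{MV3}. The Laplacian of the $n$-th layer acts on $A_n^r$ by an $r\times r$ matrix $L(x)$, whose entries are fixed integer combinations of $1$ and the $x^{\pm a_j}$. The proof of Proposition \ref{step} gives $\ell\kappa_n=\kappa_{n-1}\det L(C)$. Put $f(T)=\det L(1+T)$, where $(1+T)^a=\sum_i\binom ai T^i$; the latter series takes the value $C^a$ at $D$, by the argument of Proposition \ref{eval}. A matrix with pairwise commuting blocks has the same determinant as the matrix obtained by expanding its determinant blockwise \cite{KSW}. So $\det L(C)=\det f(D)$, and in particular $f\neq0$. Write $f=\ell^\mu(eT^d+T^{d+1}F+\ell G)$ with $e\in\Z_\ell^\times$. For $\varphi>d$, Lemma \ref{companion} gives $f(D)=\ell^\mu D^d(eI+DB)$ with $B\in R$, whose determinant has valuation $\mu\varphi+d$. This is the growth formula of \cite[Theorem 6.1]{MV3}, with $\lambda=d-1$.

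\section{Examples}\label{examples}

From (\ref{rec}) one finds $P_2=4T-T^2$, $P_3=9T-6T^2+T^3$ and $d_2(a)=-a^2(a^2-1)/12$.

\begin{enumerate}
\item Take $\ell=2$ and $(a_1,a_2)=(1,3)$. Then $Q=10T-6T^2+T^3$, so $\mu=0$, $\lambda=5$, and $n_0=3$ is allowed. The layer $X_3$ is the complete bipartite graph $K_{4,4}$, which has $2^{12}$ spanning trees. Hence
$$\ord_2(\kappa_n)=5n-3\qquad(n\ge3).$$
The layer $X_2$ is a $4$-cycle with doubled edges, so $\kappa_2=2^5$ and the formula fails at $n=2$. Thus $\lambda$ cannot be replaced by $\lambda-1$ in the condition on $n_0$.

\item Take $\ell=3$ and $(a_1,\ldots,a_6)=(1,1,1,2,2,2)$. Then $Q=15T-3T^2$, so $\mu=\lambda=1$, and (\ref{exact}) gives
$$\ord_3(\kappa_n)=3^n+n-1\qquad(n\ge0).$$
As a check, $X_1$ is a triangle with sixfold edges, and $\kappa_1=3\cdot6^2=2^2\cdot3^3$.

\item Take $\ell=13$ and $a_1,a_2\in\Z_{13}$ with $a_1^2=3$ and $a_2^2=10$, as in \cite[\S5]{MV2}. Then $c_1=13$ and $c_2=-(6+90)/12=-8$, so $\mu=0$ and $\lambda=3$. By (\ref{exact}),
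$$\ord_{13}(\kappa_n)=3n\qquad(n\ge0),$$
in agreement with the values computed there for $n\le3$.
\end{enumerate}

\end{document}
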